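\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tH}{\widetilde{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On atoms and molecules in a thin layer: the sharp rate of
convergence and the contact corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent An atom in a planar slab of width $a$ is known to approach its
two-dimensional counterpart in the norm resolvent sense, with an error
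$O(a|\ln a|)$. In the first part we prove that the exact order of the error
is $a$, for any number of electrons and nuclei. We also expand the
resolvent in the operator norm. The expansion has explicit terms of orders
$a$, $a^2|\ln a|$ and $a^2|\ln a|^{1/2}$, and a remainder $O(a^2)$ which no
operator acting on the lowest transversal mode can improve. The second part
treats the Hydrogen atom. We give a bound with numerical constants, find
the central point interaction which best imitates the slab, and compute the
splitting of the energy levels.

\medskip
\noindent\emph{PACS}: 02.30.Tb, 03.65.Db
\end{abstract}

\section{Introduction}

This paper is concerned with the accuracy of the two-dimensional
description of a Coulomb system confined between two parallel impenetrable
planes at distance $a$. In that description the particles move in a plane
and still interact through the potential $1/\varrho$. It is used for
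impurities and excitons in quantum wells. For one electron the model is
solvable \cite{ygc}, and large atoms are studied in \cite{nps}.

The model was derived from the three-dimensional one by Duclos,
\v{S}\v{t}ov\'{\i}\v{c}ek and Tu\v{s}ek \cite{dst}, who adapted a method of
Brummelhuis and Duclos \cite{bd}. Let $H^a$ be the Hamiltonian of a
Hydrogen atom in the slab and $H_C=-\Delta-1/\varrho$. Let $-3<\eta<0$ lie
at distance $d>0$ from the spectrum of $H_C$. With the constants rounded
up, Theorem~16 in \cite{dst} says that, for small $a$,
\begin{equation}\label{eq:old}
\big\|(H^a-\pi^2a^{-2}-\eta)^{-1}-(H_C-\eta)^{-1}\oplus0\big\|
\le\frac{270\,a|\ln a|+278\,a}{d^2}+\frac{2a^2}{3\pi^2}\,.
\end{equation}
Tu\v{s}ek \cite{tusek} extended the result to atoms with $N$ electrons.
Both papers pass through an effective Hamiltonian, the compression of $H^a$
to the lowest transversal mode. They compare it with $H^a$ up to $O(a)$ and
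with $H_C$ up to $O(a|\ln a|)$. We know of no better resolvent estimates.
Moreover, the difference of the effective and the Coulomb potential, as a
form on the first Sobolev space, has exactly the order $a|\ln a|$
\cite[Remark~7]{dst}. So the logarithm cannot be removed by sharpening that
form bound.

In the first part of the paper, Section~\ref{sec:mol}, we show that the
logarithm is nevertheless absent from the resolvent difference. The reason
is that functions from the operator domain of $H_C$, unlike those from the
form domain, can be restricted to the sets where two particles collide. We
work with an arbitrary molecule. In Subsection~\ref{sec:red} we prove that
the effective Hamiltonian is accurate up to $O(a^2)$ and that no
two-dimensional model does better. In Subsection~\ref{sec:eff} we compute
all terms of its resolvent which are larger than $a^2$. These steps combine
into the main result, Theorem~\ref{thm:main}.

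In the second part, Section~\ref{sec:hyd}, we return to the Hydrogen atom.
We replace the right-hand side of (\ref{eq:old}) by $21a/d^2$, on a larger
range of $a$. Then we connect the two subjects of \cite{dst}, the slab and
the central point interactions. A suitable point interaction reproduces the
resolvent of the slab with an error of exact order $a^2|\ln a|^{1/2}$.
Finally we show how the slab lifts the accidental degeneracy of the levels.

Several ideas come from earlier work. Lemma~\ref{lem:cusp} is a version,
valid on the whole operator domain, of Kato's cusp condition \cite{kato}.
That only coinciding pairs produce a logarithm in Lemma~\ref{lem:second} is
familiar from many-body point interactions in the plane \cite{dft,gh}. A
level shift proportional to $|\psi(0)|^2$ is the classical effect of a
short-range change of a Coulomb potential \cite{deser}, and an analysis of
the bottom of the spectrum in the slab was announced in \cite{icmp}. We
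therefore claim no novelty for the term linear in $a$ in the Hydrogen
levels.

\section{A molecule in a thin layer}\label{sec:mol}

\subsection{Notation}

Put $I=(-1/2,1/2)$ and $\Omega_a=\R^2\times aI$. Consider $N\ge1$ electrons
at $\mathbf r_i=(x_i,z_i)\in\Omega_a$ and $K\ge1$ nuclei with charges
$Z_k>0$ at $(X_k,as_k)$. The points $X_k\in\R^2$ are distinct and
$|s_k|\le1/2$. The Hamiltonian is the form sum
\[
H^a=-\Delta_D-\sum_{i,k}\frac{Z_k}{|\mathbf r_i-(X_k,as_k)|}
+\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|}
\]
in $L^2(\Omega_a^N)$, where $-\Delta_D$ is the Dirichlet Laplacian. We put
$\tH^a=H^a-N\pi^2/a^2$. The substitution $z_i=at_i$ identifies the Hilbert
space unitarily with $L^2(\R^{2N})\otimes L^2(I^N)$.

Let $T=-\Delta_t-N\pi^2$ in $L^2(I^N)$, with the Dirichlet condition. Its
kernel is spanned by $\chi(t)=\prod_i\sqrt2\cos(\pi t_i)$, and its next
eigenvalue is $3\pi^2$. Put $P=1\otimes\langle\chi,\cdot\,\rangle\chi$ and
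$Q=1-P$. We identify $\Ran P$ with $L^2(\R^{2N})$, and $A\oplus0$ refers to
the decomposition $\Ran P\oplus\Ran Q$.

We label the interacting pairs by $\alpha$. For electron $i$ and nucleus
$k$, and for electrons $i<j$, respectively, put
\begin{align*}
&y_\alpha=x_i-X_k,&&h_\alpha(t)=|t_i-s_k|,&&q_\alpha=-Z_k,\\
&y_\alpha=(x_i-x_j)/\sqrt2,&&h_\alpha(t)=|t_i-t_j|/\sqrt2,&&
q_\alpha=1/\sqrt2.
\end{align*}
Note that $h_\alpha\le1$. With $\Delta$ denoting the Laplacian in
$\R^{2N}$, the Hamiltonian of the two-dimensional molecule is the form sum
\[
H_C=-\Delta+V,\qquad V=\sum_\alpha q_\alpha|y_\alpha|^{-1}.
\]
Put $w_h(y)=|y|^{-1}-(|y|^2+h^2)^{-1/2}$ for $y\in\R^2$. Then, as forms,
\begin{equation}\label{eq:split}
\tH^a=H_C+a^{-2}T-W,\qquad W=\sum_\alpha q_\alpha W_\alpha,\qquad
W_\alpha=w_{ah_\alpha(t)}(y_\alpha).
\end{equation}

The expansion will involve the positive numbers
\[
\mu_\alpha=\int_{I^N}h_\alpha\,\chi^2\dd t,\qquad
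\nu_\alpha=\int_{I^N}h_\alpha^2\,\chi^2\dd t.
\]
For an electron and a nucleus with $s_k=0$ they equal
\begin{equation}\label{eq:munu}
\mu=\frac14-\frac1{\pi^2}\,,\qquad\nu=\frac1{12}-\frac1{2\pi^2}\,.
\end{equation}
For two electrons, $\sqrt2\,\mu_\alpha=1/3-5/(4\pi^2)$ and
$\nu_\alpha=\nu$.

The Sobolev spaces $\cH^s$, with norms $\|u\|_s=\|(1-\Delta)^{s/2}u\|$,
consist of functions on $\R^{2N}$ with values in $\mathbb C$ or in
$L^2(I^N)$. No derivatives in $t$ are involved. The norm of an operator
from $\cH^s$ to $\cH^{s'}$ is written $\|\cdot\|_{s\to s'}$.

Given $\alpha$, we complete $y=y_\alpha$ to Cartesian coordinates $(y,y')$
in $\R^{2N}$. Then $u(y)$ denotes $u$ at fixed $y$, as an $L^2$ function of
the remaining variables. We put $\tau_\alpha u=u(0)$ and
$\Lambda_\alpha=(1-\Delta_{y'})^{1/2}$, with $\Lambda_\alpha=1$ if $N=1$.

Two different pairs are called \emph{parallel} if they consist of the same
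electron and two different nuclei. We fix $r_0\in(0,1)$ such that, for all
parallel pairs, the constant vector $y_\beta-y_\alpha$ has length at least
$3r_0$. If $\alpha\neq\beta$ are not parallel then the four components of
$y_\alpha$ and $y_\beta$ have linearly independent gradients.

Throughout, $\xi$ belongs to the resolvent set $\Res(H_C)$ and
$R=(H_C-\xi)^{-1}$. Unless a range is stated, $a$ is sufficiently small.
Constants denoted by $C$ or implied by $O(\cdot)$ may depend on $\xi$, on
the molecule and on Sobolev exponents, but not on $a$ or on the vectors
involved. For operators, $O(\cdot)$ refers to the operator norm in $L^2$.

\subsection{Auxiliary estimates}

We use the fractional Hardy inequality in $\R^2$ \cite{herbst}, namely
$|y|^{-2s}\le C(-\Delta_y)^s$ for $0\le s<1$. It implies
\begin{equation}\label{eq:hardy}
\big\||y_\alpha|^{-s}u\big\|\le C\|u\|_s,\qquad
\|V\|_{s\to s-1}\le C,\qquad 0<s<1.
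\end{equation}
The case $s=1/2$ shows that $V$ and $W$ are $(-\Delta)$ form bounded with
relative bound zero. This justifies the form sums above.

\begin{lemma}\label{lem:slice}
For every $\alpha$, all $y\in\R^2$ and all $a>0$,
\begin{align}
\|\Lambda_\alpha^{s-1}u(y)\|&\le C\|u\|_s\quad\text{if }s>1,
\label{eq:tr1}\\
\|u(y)-u(0)\|&\le C\min\{1,|y|^{3/4}\}\,\|u\|_{7/4},\label{eq:tr2}\\
\|u(y)\|&\le C\big(a^{-1/2}\|u\|_{1/2}+a^{1/2}\|u\|_{3/2}\big).
\label{eq:tr3}
\end{align}
\end{lemma}

\begin{proof}
Take the Fourier transform in $y'$, so that $\Lambda_\alpha$ becomes a
number $\lambda\ge1$. Write $u(y)$ as a Fourier integral over $k\in\R^2$
and apply the Schwarz inequality. The three claims follow from
\[
\int\frac{\dd k}{(|k|^2+\lambda^2)^s}=C\lambda^{2-2s},\quad
\int\frac{|e^{ik\cdot y}-1|^2}{|k|^{7/2}}\dd k=C|y|^{3/2},\quad
\int\frac{\dd k}{|k|/a+a|k|^3}=\pi^2.\qedhere
\]
\end{proof}

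The function $w_h(y)=h^{-1}w_1(y/h)$ increases with $h$, so
$0\le W_\alpha\le w_a(y_\alpha)$. Integration and Taylor's formula give
\begin{equation}\label{eq:w}
\int_{\R^2}w_h\dd y=2\pi h,\quad
w_h\le\min\Big\{\frac1{|y|},\frac{h^2}{2|y|^3}\Big\},\quad
\Big|w_h-\frac{h^2}{2|y|^3}\Big|\le\frac{h^4}{|y|^5}\,.
\end{equation}
Hence
\begin{equation}\label{eq:Wsup}
|\langle u,W_\alpha v\rangle|\le2\pi a\,\sup_y\|u(y)\|\,\sup_y\|v(y)\|.
\end{equation}
Also $w_a\le a^{3/4}|y|^{-7/4}$. From (\ref{eq:hardy}), and from
(\ref{eq:Wsup}) with (\ref{eq:tr1}), we obtain
\begin{equation}\label{eq:Wnorm}
\|W_\alpha\|_{1\to-1}\le Ca^{3/4},\qquad
\|W_\alpha\|_{s\to-s}\le Ca\quad\text{if }s>1.
\end{equation}

Next we consider the unperturbed operator in (\ref{eq:split}). Put
\[
S=(H_C+a^{-2}T-\xi)^{-1},\qquad G=(1-\Delta+a^{-2}T)^{-1}.
\]
Both operators commute with $P$, and $SP=R\oplus0$.

\begin{lemma}\label{lem:S}
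For small $a$ the operator $S$ exists and
\begin{gather}
\|S\|_{-1\to1}+\|S\|_{0\to7/4}+\|S-G\|_{-3/2\to3/2}\le C,\label{eq:S}\\
\|SQ\|_{0\to s}\le Ca^{2-s},\qquad0\le s\le3/2.\label{eq:SQ}
\end{gather}
The same bounds hold for the adjoint $S^\dagger$.
\end{lemma}

\begin{proof}
The spectrum of $H_C+a^{-2}T$ equals $\sigma(H_C)$ on $\Ran P$, and it
starts at $3\pi^2a^{-2}+\inf\sigma(H_C)$ on $\Ran Q$. So it stays away from
$\xi$ as $a\to0$. Moreover, $H_C+a^{-2}T+c\ge(1-\Delta)/2$ for some $c$
independent of $a$. The functional calculus yields $\|S\|_{-1\to1}\le C$.
Using the Fourier transform one finds that
\[
\|G\|_{s\to s+2}\le1,\qquad
\|GQ\|_{s\to s+\delta}\le Ca^{2-\delta}\quad(s\in\R,\ 0\le\delta\le2).
\]
Put $U=V-1-\xi$. The resolvent identity reads $S=G-GUS=G-SUG$. Since $U$
maps $\cH^{3/4}$ to $\cH^{-1/4}$ boundedly, $\|S\|_{0\to7/4}\le C$.
Furthermore,
\[
S=G-GBG,\qquad B=U-USU,\qquad\|B\|_{1/2\to-1/2}\le C,
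\]
which gives the last bound in (\ref{eq:S}). Since $B$ commutes with $Q$,
\[
\|SQ\|_{0\to s}\le\|GQ\|_{0\to s}+C\|GQ\|_{-1/2\to s}\|GQ\|_{0\to1/2}
\le C(a^{2-s}+a^{3-s}).
\]
For the adjoint, replace $\xi$ by $\bar\xi$.
\end{proof}

\subsection{Reduction to the effective Hamiltonian}\label{sec:red}

The compression of $\tH^a$ to $\Ran P$ is the effective Hamiltonian
\[
\tH^a_{\mathrm{eff}}=H_C-\oW,\qquad\oW=\sum_\alpha q_\alpha\oW_\alpha,
\qquad\oW_\alpha=\int_{I^N}w_{ah_\alpha(t)}(y_\alpha)\,\chi(t)^2\dd t.
\]
Each $\oW_\alpha$ is a radial function of $y_\alpha$, lies between $0$ and
$w_a$, and obeys (\ref{eq:Wnorm}). We write $R^a=(\tH^a-\xi)^{-1}$ and
$R^a_{\mathrm{eff}}=(\tH^a_{\mathrm{eff}}-\xi)^{-1}$. Recall that the
kernel of $(-\Delta_y+\lambda^2)^{-1}$ in $\R^2$ is
$(2\pi)^{-1}K_0(\lambda|y_1-y_2|)$, with $K_0$ the modified Bessel
function.

\begin{proposition}\label{prop:red}
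For small $a$ both resolvents exist and
\begin{equation}\label{eq:red}
R^a=R^a_{\mathrm{eff}}\oplus0+O(a^2),\qquad
R^a_{\mathrm{eff}}=R+R\oW R+R\oW R\oW R+O(a^{9/4}).
\end{equation}
On the other hand, every bounded operator $A$ in $L^2(\R^{2N})$ satisfies
\begin{equation}\label{eq:barrier}
\|R^a-A\oplus0\|\ge\|QR^aQ\|=\frac{a^2}{3\pi^2}+O(a^{11/4}).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eq:Wnorm}) and (\ref{eq:S}), $\|SW\|_{1\to1}\le Ca^{3/4}$. Hence
$R^a$ exists and equals $\sum_{n\ge0}(SW)^nS$. In particular,
$\|R^a\|_{-1\to1}\le C$ and
\[
R^a=S+SWS+SWSWS+O(a^{9/4}).
\]
The same argument gives the second formula in (\ref{eq:red}). Now insert
$S=SP+SQ$ everywhere. The terms without $Q$ add up to
$(R+R\oW R+R\oW R\oW R)\oplus0$. We show that the other terms are $O(a^2)$.

For $SQ$ this is (\ref{eq:SQ}). Let $\|f\|\le1$. Then, for every $\alpha$,
\[
\sup_y\|(Sf)(y)\|\le C,\qquad\sup_y\|(SQf)(y)\|\le Ca.
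\]
The first bound follows from (\ref{eq:tr1}) and (\ref{eq:S}), the second
from (\ref{eq:tr3}) and (\ref{eq:SQ}). Both hold for $S^\dagger$ as well.
By (\ref{eq:Wsup}), the terms of $SWS$ containing $Q$ are $O(a^2)$. The
terms of $SWSWS$ with $Q$ in an outer factor are $O(a\cdot a^{3/2})$, by
(\ref{eq:SQ}) with $s=1$ and (\ref{eq:Wnorm}).

There remains $\langle Wu,SQ\,Wv\rangle$ with
$\|u\|_{3/2},\|v\|_{3/2}\le C$. By (\ref{eq:Wnorm}) with $s=3/2$ and by
(\ref{eq:S}), replacing $S$ by $G$ changes it by $O(a^2)$. For each
$\alpha$ one has $0\le GQ\le(-\Delta_y+a^{-2})^{-1}$, where $y=y_\alpha$.
Hence, by (\ref{eq:tr1}),
\[
\langle W_\alpha u,GQ\,W_\alpha u\rangle\le
C\iint w_a(y_1)\,K_0\Big(\frac{|y_1-y_2|}a\Big)\,w_a(y_2)\dd y_1\dd y_2.
\]
By scaling, the integral is $a^2$ times its value at $a=1$. That value is
finite because $w_1\in L^1\cap L^{3/2}$ and $K_0(|\cdot|)\in L^3$. The same
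bound holds for $v$, and the Schwarz inequality for $GQ$ completes the
proof of (\ref{eq:red}).

Finally, $QR^aQ=SQ+QS(W+WR^aW)SQ=SQ+O(a\cdot a^{3/4}\cdot a)$. The spectral
theorem gives $\|SQ\|^{-1}=3\pi^2a^{-2}+O(1)$, and (\ref{eq:barrier})
follows.
\end{proof}

\subsection{Expansion of the effective resolvent for small $a$}
\label{sec:eff}

Here we evaluate the two correction terms in (\ref{eq:red}). In this
subsection $f,g\in L^2(\R^{2N})$ have norms at most one, $v=Rf$ and
$u=R^\dagger g$. By (\ref{eq:S}),
\[
\|u\|_{7/4}+\|v\|_{7/4}\le C.
\]

\begin{lemma}\label{lem:cusp}
Fix $\alpha$ and a function $\phi$ of $y'$ with
$\|\Lambda_\alpha^{3/4}\phi\|\le C$. Put
$\omega(y)=\langle\phi,v(y)\rangle$ and $F(y)=\langle\phi,f(y)\rangle$. Let
$\omega_*(\varrho)$ be the mean value of $\omega(y)-\omega(0)$ over the
circle $|y|=\varrho$. Then, for $0<\varrho\le r_0$,
\begin{equation}\label{eq:cusp}
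\omega_*(\varrho)=q_\alpha\omega(0)\varrho
-\frac1{2\pi}\int_{|y|<\varrho}\ln\Big(\frac\varrho{|y|}\Big)F(y)\dd y
+O(\varrho^{3/2}).
\end{equation}
Moreover, $|\omega_*(\varrho)|\le C\min\{\varrho,1\}$ for all $\varrho>0$.
\end{lemma}

\begin{proof}
Pairing the equation $(H_C-\xi)v=f$ with $\phi$ we get, in the sense of
distributions, $\Delta_y\omega=q_\alpha\omega(0)|y|^{-1}-F+E$, where
\[
E(y)=q_\alpha\frac{\omega(y)-\omega(0)}{|y|}
+\langle\Lambda_\alpha^{3/4}\phi,\Lambda_\alpha^{5/4}v(y)\rangle
-(1+\xi)\omega(y)
+\sum_{\beta\ne\alpha}q_\beta\Big\langle\phi,\frac{v(y)}{|y_\beta|}
\Big\rangle.
\]
We claim that the norm of $E$ in $L^4(\{|y|<2r_0\})$ is at most $C$. The
first term is $O(|y|^{-1/4})$ by (\ref{eq:tr2}). The second has norm at
most $C\|v\|_{7/4}$ in the Sobolev space of order $1/2$ on $\R^2$, which
embeds into $L^4$. The third term is bounded by (\ref{eq:tr1}), and so are
the terms with $\beta$ parallel to $\alpha$, where $|y_\beta|\ge r_0$. For
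any other $\beta$ one can choose the coordinates $y'$ so that, at fixed
$y$, $y_\beta$ is a translate of a fixed nonzero multiple of a
two-dimensional component of $y'$. The Hardy inequality in this component
and (\ref{eq:tr1}) bound the term by
$C\|\Lambda_\alpha^{1/2}\phi\|\,\|\Lambda_\alpha^{1/2}v(y)\|\le C$. This
proves the claim.

Since $\omega$ is continuous and $\Delta_y\omega\in L^{3/2}(\{|y|<2r_0\})$,
Green's formula applies (by mollification) and gives
\[
\omega_*(\varrho)=\frac1{2\pi}\int_{|y|<\varrho}
\ln\Big(\frac\varrho{|y|}\Big)\Delta_y\omega\dd y.
\]
On this disk, the integral of $|y|^{-1}\ln(\varrho/|y|)$ is $2\pi\varrho$,
and the $L^p$ norm of $\ln(\varrho/|y|)$ is a constant times
$\varrho^{2/p}$. Taking $p=4/3$ for the term with $E$ we obtain
(\ref{eq:cusp}). The last assertion follows by taking $p=2$ for the term
with $F$ and using that $\omega$ is bounded.
\end{proof}

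The term with $F$ in (\ref{eq:cusp}) gives rise to the operators
\begin{equation}\label{eq:Phi}
\Phi_\alpha f=\frac1{2\pi}\int_{a<|y|<1}\frac{f(y)}{|y|}\dd y,\qquad
\|\Phi_\alpha\|=\Big(\frac{|\ln a|}{2\pi}\Big)^{1/2},
\end{equation}
where $y=y_\alpha$. Like $\tau_\alpha$, they take values in the $L^2$ space
of the variable $y'$.

\begin{lemma}\label{lem:first}
For every $\alpha$,
\begin{align*}
\langle u,\oW_\alpha v\rangle={}&
2\pi\big(\mu_\alpha a+q_\alpha\nu_\alpha a^2|\ln a|\big)
\langle\tau_\alpha u,\tau_\alpha v\rangle\\
&-\pi\nu_\alpha a^2\big(\langle\tau_\alpha u,\Phi_\alpha f\rangle
+\langle\Phi_\alpha g,\tau_\alpha v\rangle\big)+O(a^2).
\end{align*}
\end{lemma}

\begin{proof}
We integrate $\oW_\alpha(y)$ against the four terms of
\begin{align*}
\langle u(y),v(y)\rangle={}&\langle u(0),v(0)\rangle
+\langle u(0),v(y)-v(0)\rangle+\langle u(y)-u(0),v(0)\rangle\\
&+\langle u(y)-u(0),v(y)-v(0)\rangle.
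\end{align*}
By (\ref{eq:w}), the first term contributes
$2\pi\mu_\alpha a\langle u(0),v(0)\rangle$. By (\ref{eq:tr2}), the fourth
contributes at most $Ca^2\int|y|^{-3}\min\{1,|y|^{3/2}\}\dd y=O(a^2)$.

For the second term use Lemma~\ref{lem:cusp} with $\phi=u(0)$, which is
allowed by (\ref{eq:tr1}). The contribution is
\[
2\pi\int_0^\infty\oW_\alpha(\varrho)\,\omega_*(\varrho)\,\varrho\dd\varrho
=\pi\nu_\alpha a^2\int_a^{r_0}\frac{\omega_*(\varrho)}{\varrho^2}
\dd\varrho+O(a^2).
\]
Here we used $|\omega_*|\le C\min\{\varrho,1\}$ together with
$\oW_\alpha\le\varrho^{-1}$ on $(0,a)$,
$|\oW_\alpha-\nu_\alpha a^2/(2\varrho^3)|\le a^4\varrho^{-5}$ on $(a,r_0)$,
and $\oW_\alpha\le a^2\varrho^{-3}$ on $(r_0,\infty)$. By (\ref{eq:cusp})
and Fubini's theorem,
\[
\int_a^{r_0}\frac{\omega_*(\varrho)}{\varrho^2}\dd\varrho
=q_\alpha\omega(0)|\ln a|-\frac1{2\pi}\int J(y)F(y)\dd y+O(1),
\]
where $J(y)=0$ for $|y|\ge r_0$ and otherwise, with $r=\max\{a,|y|\}$,
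\[
J(y)=\int_r^{r_0}\ln\Big(\frac\varrho{|y|}\Big)\frac{\dd\varrho}{\varrho^2}
=\frac{1+\ln(r/|y|)}r-\frac{1+\ln(r_0/|y|)}{r_0}\,.
\]
The first fraction equals $1/|y|$ for $|y|>a$, and its $L^2$ norm over
$|y|<a$ does not depend on $a$. Hence $J-|y|^{-1}1_{\{a<|y|<1\}}$ is bounded
in $L^2(\R^2)$ uniformly in $a$, and
$(2\pi)^{-1}\int JF\dd y=\langle u(0),\Phi_\alpha f\rangle+O(1)$. The third
term is the complex conjugate of the second one with $(v,f,\xi)$ and
$(u,g,\bar\xi)$ interchanged. Adding the contributions proves the lemma.
\end{proof}

\begin{lemma}\label{lem:second}
For all $\alpha$ and $\beta$,
\[
\langle\oW_\alpha u,R\,\oW_\beta v\rangle
=2\pi\delta_{\alpha\beta}\,\mu_\alpha^2\,a^2|\ln a|\,
\langle\tau_\alpha u,\tau_\alpha v\rangle+O(a^2).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:Wnorm}) with $s=3/2$ and by (\ref{eq:S}), the left-hand side
differs by $O(a^2)$ from
$\mathcal I=\langle\oW_\alpha u,(1-\Delta)^{-1}\oW_\beta v\rangle$.

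Suppose first that $\alpha\ne\beta$ are not parallel. Then no nonzero
momentum $p\in\R^{2N}$ is normal to both $\{y_\alpha=0\}$ and
$\{y_\beta=0\}$. So the symbols $\lambda_\alpha,\lambda_\beta\ge1$ of
$\Lambda_\alpha,\Lambda_\beta$ satisfy
$(1+|p|^2)^{1/2}\le C(\lambda_\alpha+\lambda_\beta)
\le2C\lambda_\alpha\lambda_\beta$. It follows that
$(1+|p|^2)^{-1}\le C(\lambda_\alpha\lambda_\beta)^{1/2}(1+|p|^2)^{-5/4}$.
Since $\Lambda_\alpha$ commutes with $\oW_\alpha$, (\ref{eq:Wnorm}) with
$s=5/4$ gives
\[
|\mathcal I|\le C\,\|\oW_\alpha\Lambda_\alpha^{1/2}u\|_{-5/4}\,
\|\oW_\beta\Lambda_\beta^{1/2}v\|_{-5/4}
\le Ca^2\|u\|_{7/4}\|v\|_{7/4}.
\]

In the remaining cases $y_\beta=y_\alpha+X$ with $X$ constant. In the
coordinates belonging to $\alpha$,
\[
\mathcal I=\frac1{2\pi}\iint\oW_\alpha(y_1)\oW_\beta(y_2+X)\,
\big\langle u(y_1),K_0(|y_1-y_2|\Lambda_\alpha)\,v(y_2)\big\rangle
\dd y_1\dd y_2.
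\]
Let the pairs be parallel. The modulus of the scalar product is at most
$CK_0(|y_1-y_2|)$. This is bounded on the set where $|y_1|<r_0$ and
$|y_2+X|<r_0$, which therefore contributes $O(a^2)$. Outside this set one
of the two potentials is $O(a^2)$ pointwise. Since $K_0(|\cdot|)$ is
integrable, the contribution is $O(a^3)$.

Finally let $\alpha=\beta$. The inequality $|rK_0'(r)|=rK_1(r)\le1$ implies
\[
|K_0(r\lambda)-K_0(a)|\le|\ln(r/a)|+\lambda,\qquad r>0,\ \lambda\ge1.
\]
By (\ref{eq:tr1}), $\Lambda_\alpha^{1/2}u(y)$ and
$\Lambda_\alpha^{1/2}v(y)$ are uniformly bounded in norm. So replacing
$K_0(|y_1-y_2|\Lambda_\alpha)$ by $K_0(a)$ changes $\mathcal I$ by at most
\[
C\iint w_a(y_1)w_a(y_2)\Big(1+\Big|\ln\frac{|y_1-y_2|}a\Big|\Big)
\dd y_1\dd y_2.
\]
The integral converges by (\ref{eq:w}) and scales as $a^2$. Next,
$\int w_a|y|^{3/4}\dd y=Ca^{7/4}$, and hence (\ref{eq:tr2}) gives
\[
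\int\oW_\alpha(y)v(y)\dd y=2\pi\mu_\alpha a\,v(0)+O(a^{7/4}),
\]
and likewise for $u$. Since $K_0(a)=|\ln a|+O(1)$, the proof is complete.
\end{proof}

\subsection{Expansion of the full resolvent}

By (\ref{eq:tr1}) and (\ref{eq:S}), the operators
\[
\Gamma_\alpha=\tau_\alpha R,\qquad
\Gamma'_\alpha=(\tau_\alpha R^\dagger)^\dagger
\]
are bounded. Formally $\Gamma'_\alpha\Gamma_\alpha=R\,\delta(y_\alpha)R$, so
this product describes a contact interaction of the pair $\alpha$. Put
\[
b_\alpha(a)=2\pi q_\alpha\mu_\alpha\,a
+2\pi q_\alpha^2(\mu_\alpha^2+\nu_\alpha)\,a^2|\ln a|,\qquad
L=2\pi\sum_\alpha q_\alpha\mu_\alpha\Gamma'_\alpha\Gamma_\alpha.
\]

\begin{theorem}\label{thm:main}
Let $\xi\in\Res(H_C)$. Then $\xi\in\Res(\tH^a)$ for all sufficiently small
$a$, and
\begin{equation}\label{eq:main}
\begin{split}
(\tH^a-\xi)^{-1}=\Big(R&+\sum_\alpha b_\alpha(a)\,
\Gamma'_\alpha\Gamma_\alpha\\
&-\pi a^2\sum_\alpha q_\alpha\nu_\alpha
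\big(\Gamma'_\alpha\Phi_\alpha+\Phi_\alpha^\dagger\Gamma_\alpha\big)
\Big)\oplus0+O(a^2).
\end{split}
\end{equation}
The remainder does not become $o(a^2)$ for any choice of the operator in
the large parentheses. Moreover, $L\ne0$ and
\begin{equation}\label{eq:rate}
\big\|(\tH^a-\xi)^{-1}-(H_C-\xi)^{-1}\oplus0\big\|
=\|L\|\,a+O(a^2|\ln a|).
\end{equation}
\end{theorem}

\begin{proof}
In the notation of Subsection~\ref{sec:eff},
\[
\langle g,(R\oW R+R\oW R\oW R)f\rangle
=\sum_\alpha q_\alpha\langle u,\oW_\alpha v\rangle
+\sum_{\alpha,\beta}q_\alpha q_\beta
\langle\oW_\alpha u,R\,\oW_\beta v\rangle.
\]
The errors in Lemmas~\ref{lem:first} and~\ref{lem:second} are uniform in
$f$ and $g$ from the unit ball. So (\ref{eq:red}) implies (\ref{eq:main}).
The remainder is optimal by (\ref{eq:barrier}), and (\ref{eq:rate}) follows
from (\ref{eq:main}) and (\ref{eq:Phi}).

To see that $L\ne0$, let $\alpha$ consist of the first electron and the
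first nucleus. Choose a point of $\R^{2N}$ where $y_\alpha=0$ and
$y_\beta\ne0$ for all $\beta\ne\alpha$. Let $\varphi\in C_0^\infty$ be
nonzero at this point, with support disjoint from all $\{y_\beta=0\}$,
$\beta\neq\alpha$. Put $\psi=(1+q_\alpha|y_\alpha|)\varphi\in\cH^1$. Since
$\Delta|y_\alpha|=|y_\alpha|^{-1}$, the singular terms in $(-\Delta+V)\psi$
cancel, and $\psi\in\Dom H_C$. Then
\[
\langle(H_C-\bar\xi)\psi,L(H_C-\xi)\psi\rangle
=2\pi q_\alpha\mu_\alpha\|\tau_\alpha\varphi\|^2\ne0.\qedhere
\]
\end{proof}

\begin{remark}
The theorem remains true for fermions, with or without spin. Indeed, $P$,
$R$ and both sums in (\ref{eq:main}) commute with permutations of the
electrons. If the support of $\varphi$ is small then the permuted copies of
$\psi$ have disjoint supports, so antisymmetrization preserves $L\neq0$.
The bound (\ref{eq:barrier}) persists because the eigenspace
$\{1\otimes T=3\pi^2\}$ contains nonzero antisymmetric functions.
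\end{remark}

To pass to eigenvalues we need a standard fact.

\begin{lemma}\label{lem:pert}
Let $A$ and $D$ be bounded and self-adjoint. Let $\theta$ be an eigenvalue
of $A$ with eigenprojection $\Pi$ of rank $l<\infty$, at distance at least
$\delta$ from the rest of $\sigma(A)$. If $\|D\|<\delta/4$ then the
spectrum of $A+D$ in $[\theta-\delta/2,\theta+\delta/2]$ consists of $l$
eigenvalues. In increasing order, they differ from those of
$\theta+\Pi D\Pi$ on $\Ran\Pi$ by at most $4\|D\Pi\|^2/\delta$.
\end{lemma}

\begin{proof}
For $x$ in the interval, the compression of $A+D-x$ to $\Ran(1-\Pi)$ has an
inverse of norm at most $4/\delta$. The Schur complement on $\Ran\Pi$ thus
differs from $\theta+\Pi D\Pi-x$ by at most $4\|D\Pi\|^2/\delta<\delta/4$.
It is strictly decreasing in $x$, so each of its $l$ ordered eigenvalues
vanishes exactly once, within the stated distance.
\end{proof}

\begin{proposition}\label{prop:ev}
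Let $\lambda$ be an isolated eigenvalue of $H_C$ of multiplicity
$l<\infty$. Let $e_1(a)\le\dots\le e_l(a)$ be the eigenvalues of the form
$-\sum_\alpha b_\alpha(a)\|\tau_\alpha\psi\|^2$ on its eigenspace. For
small $a$, the spectrum of $\tH^a$ in a fixed small neighborhood of
$\lambda$ consists of $l$ eigenvalues $\lambda+e_j(a)+O(a^2)$.
\end{proposition}

\begin{proof}
Take $\xi<\inf\sigma(H_C)$. Apply Lemma~\ref{lem:pert} with $A=R\oplus0$,
$D=R^a-A=O(a)$ and $\theta=(\lambda-\xi)^{-1}$. One has
$\Gamma_\alpha\Pi=\theta\tau_\alpha\Pi$. Moreover, $\Phi_\alpha\Pi=O(1)$ by
(\ref{eq:tr1}), since $\Ran\Pi\subset\cH^{7/4}$. By (\ref{eq:main}), the
eigenvalues of $R^a$ near $\theta$ are $\theta-\theta^2e_j(a)+O(a^2)$. The
map $x\mapsto\xi+1/x$ takes them to the asserted values.
\end{proof}

\section{The Hydrogen atom}\label{sec:hyd}

From now on $N=K=1$, $Z_1=1$ and the nucleus is at the origin, as in
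\cite{dst}. There is a single pair, with $q=-1$ and with $\mu$, $\nu$ given
by (\ref{eq:munu}), and we drop the index $\alpha$. We write $\varrho=|y|$.
The spectrum of $H_C$ consists of $[0,\infty)$ and the eigenvalues
\[
\lambda_{m,n}=-(2|m|+2n+1)^{-2},\qquad m\in\mathbb Z,\ n=0,1,2,\dots
\]
Each $\lambda_{m,n}$ is simple in the sector of angular momentum $m$. The
normalized eigenfunctions satisfy $2\pi|\psi_{0,n}(0)|^2=4(2n+1)^{-3}$, and
$|\psi_{m,n}|\le C\varrho$ for $m\ne0$ \cite{ygc}, \cite[Section~2.1]{dst}.

\subsection{An estimate with explicit constants}

The hypotheses of \cite[Theorem~16]{dst} imply $a<d/110$. The next theorem
therefore covers their whole range.

\begin{theorem}\label{thm:explicit}
Let $-3<\eta<0$, $d=\dist(\eta,\sigma(H_C))$ and $0<a\le d/21$. Then
$\eta\in\Res(\tH^a)$ and
\[
\big\|(\tH^a-\eta)^{-1}-(H_C-\eta)^{-1}\oplus0\big\|\le\frac{21\,a}{d^2}\,.
\]
\end{theorem}

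\begin{proof}
Take $\xi=-9$. Since $H_C\ge-1$ and $0\le-W\le w_{a/2}$, both $S$ and $R^a$
exist and are positive for every $a$. Any $v=Rf$ is bounded by
(\ref{eq:tr1}), and $v=(-\Delta+9)^{-1}(f+v/\varrho)$. The convolution
kernel of $(-\Delta+9)^{-1}$ is positive and has $L^2$ norm
$1/(6\sqrt\pi)$. By Fourier inversion, its convolution with $1/\varrho$ is
at most $\int_0^\infty(p^2+9)^{-1}\dd p=\pi/6$. Hence
\[
\|v\|_\infty\le\frac{\|f\|}{\sqrt\pi\,(6-\pi)}\,,\qquad
\|w_{a/2}^{1/2}R\|^2\le\frac a{(6-\pi)^2}\le\frac a8\,.
\]
The operator $w_{a/2}^{1/2}S$ is an orthogonal sum of operators
$w_{a/2}^{1/2}(H_C+9+E)^{-1}$ with $E\ge0$, so it obeys the same bound. By
monotonicity and the identity $R^a=S+SWS+SWR^aWS$,
\[
0\le S-R^a\le-SWS\le a/8.
\]
Since $d<2$, we also have $0\le SQ\le a^2/(3\pi^2)\le a/8$. Put
$A=R\oplus0$. Then $D=R^a-A=SQ-(S-R^a)$ has norm at most $a/8$.

Now let $c=\eta+9\in(6,9)$ and
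\[
Y=(1-cA)^{-1}=(H_C+9)(H_C-\eta)^{-1}\oplus1.
\]
For $x\in\sigma(H_C)$, the ratio $(x+9)/|x-\eta|$ is at most $9/d$ if
$x\le0$, and at most $9/|\eta|\le9/d$ if $x\ge0$. So $\|Y\|\le9/d$ and
$c\|D\|\|Y\|\le81a/(8d)<1/2$. Hence $Y^a=(1-cR^a)^{-1}$ exists and
$\|Y^a\|\le18/d$. This shows that $\eta\in\Res(\tH^a)$. The difference of
the resolvents at $\eta$ equals $(Y^a-Y)/c=Y^aDY$, and its norm is at most
$81a/(4d^2)$.
\end{proof}

\subsection{A relation to the central point interaction}

We recall some facts from \cite[Section~2.1]{dst}. For $\kappa\in\R$, the
Hamiltonian $H(\kappa)$ is the self-adjoint realization of
$-\Delta-1/\varrho$ on $\R^2\setminus\{0\}$ in whose domain the radial
component behaves like $f_0(-\ln\varrho+\kappa)+o(1)$ at the origin. Let
$\xi=-k^2\in\Res(H_C)$ with $k>0$. Let $\cG_\xi$ be the Green function of
$H_C$ with one argument at the origin, so that
$\Gamma=\langle\cG_\xi,\cdot\,\rangle$ and $\Gamma'=\Gamma^\dagger$. Then
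\[
2\pi\cG_\xi=-\ln\varrho-M(\xi)+o(1)\ \text{ as }\varrho\to0,\qquad
M(\xi)=2\gamma+\ln(2k)+\Psi\Big(\frac12-\frac1{2k}\Big),
\]
where $\Psi$ is the digamma function and $\gamma$ is Euler's constant.
Furthermore, $\xi\in\Res(H(\kappa))$ if and only if $\kappa+M(\xi)\ne0$,
and in that case
\begin{equation}\label{eq:krein}
(H(\kappa)-\xi)^{-1}=R+\frac{2\pi}{\kappa+M(\xi)}\,\Gamma^\dagger\Gamma.
\end{equation}

Evaluate the identity $\cG_\xi-\cG_\zeta=(\xi-\zeta)R\,\cG_\zeta$ at the
origin and let $\zeta\to\xi$. This gives $2\pi\|\cG_\xi\|^2=-M'(\xi)$. So
the sharp constant in (\ref{eq:rate}) is
\[
\|L\|=2\pi\mu\|\cG_\xi\|^2
=\frac{\mu}{4k^3}\Big(2k+\Psi'\Big(\frac12-\frac1{2k}\Big)\Big).
\]

\begin{theorem}\label{thm:point}
Let $\xi\in\Res(H_C)\cap\R$ and put
\[
\kappa(a)=-\frac1{\mu a}-\Big(1+\frac\nu{\mu^2}\Big)|\ln a|.
\]
Then, as $a\to0+$,
\[
\big\|(\tH^a-\xi)^{-1}-(H(\kappa(a))-\xi)^{-1}\oplus0\big\|
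=\sqrt{\frac\pi2}\;\nu\,\|\cG_\xi\|\,a^2|\ln a|^{1/2}+O(a^2).
\]
The same formula holds for the infimum of this norm over all $\kappa$ with
$\xi\in\Res(H(\kappa))$.
\end{theorem}

\begin{proof}
One has $\Phi=\langle\phi_a,\cdot\,\rangle$ with
$\phi_a=(2\pi\varrho)^{-1}1_{\{a<\varrho<1\}}$. The singularity of
$\cG_\xi$ is logarithmic, so $\langle\cG_\xi,\phi_a\rangle=O(1)$. Hence in
(\ref{eq:main}) we may replace $\phi_a$ by its component $\phi_a^\perp$
orthogonal to $\cG_\xi$, and
$\|\phi_a^\perp\|=(|\ln a|/2\pi)^{1/2}+O(1)$. By (\ref{eq:krein}), the
difference $R^a-(H(\kappa)-\xi)^{-1}\oplus0$ is then the sum of a term
$O(a^2)$ independent of $\kappa$ and an operator acting in the span of
$\cG_\xi$ and $\phi_a^\perp$. In the corresponding orthonormal basis this
operator has the matrix
\[
\begin{pmatrix}c_1&c_2\\c_2&0\end{pmatrix},\quad
c_1=\Big(b(a)-\frac{2\pi}{\kappa+M(\xi)}\Big)\|\cG_\xi\|^2,\quad
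c_2=\pi\nu a^2\|\cG_\xi\|\,\|\phi_a^\perp\|.
\]
Its norm lies between $c_2$ and $c_2+|c_1|$. For $\kappa=\kappa(a)$ one has
$c_1=O(a^2)$, because
\[
\frac{2\pi}{\kappa(a)+M(\xi)}
=-2\pi\mu a+2\pi(\mu^2+\nu)a^2|\ln a|+O(a^2)=b(a)+O(a^2).\qedhere
\]
\end{proof}

\subsection{The energy levels}

Both $\tH^a$ and $H_C$ commute with rotations about the $z$ axis, so the
proof of Proposition~\ref{prop:ev} applies in each angular momentum sector.
Let $\lambda_{m,n}(a)$ be the eigenvalue of $\tH^a$ in the sector $m$ which
tends to $\lambda_{m,n}$.

\begin{proposition}
For fixed $n\geq0$ and $m\ne0$, as $a\to0+$,
\begin{align*}
\lambda_{0,n}(a)&=\lambda_{0,n}
+\frac{4\mu a-4(\mu^2+\nu)\,a^2|\ln a|}{(2n+1)^3}+O(a^2),\\
\lambda_{m,n}(a)&=\lambda_{m,n}
+\frac{2\nu a^2}{|m|(4m^2-1)(2|m|+2n+1)^3}+O(a^3).
\end{align*}
\end{proposition}

\begin{proof}
The first formula is Proposition~\ref{prop:ev} in the sector $m=0$. For
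$m\ne0$ keep the notation of its proof and put
$\psi=\psi_{m,n}\otimes\chi$. By (\ref{eq:hardy}), duality and scaling,
\[
\|W\psi\|_{-1}\le C\|\varrho^{3/4}W\psi\|
\le C\|\varrho^{7/4}w_a\|_{L^2(\R^2)}\le Ca^{7/4}.
\]
Since $S\psi=A\psi=\theta\psi$, it follows that
$D\psi=\theta R^aW\psi=O(a^{7/4})$ and
\[
\langle\psi,D\psi\rangle=\theta^2\langle\psi,W\psi\rangle
+\theta^2\langle W\psi,R^aW\psi\rangle
=\theta^2\langle\psi,W\psi\rangle+O(a^{7/2}).
\]
Write $\langle\,\cdot\,\rangle$ for the expectation in the state
$\psi_{m,n}$. Using (\ref{eq:w}) separately for $\varrho<a$ and $\varrho>a$
we get
$-\langle\psi,W\psi\rangle=\frac12\nu a^2\langle\varrho^{-3}\rangle+O(a^3)$.
Lemma~\ref{lem:pert} now gives
\[
\lambda_{m,n}(a)=\lambda_{m,n}
+\tfrac12\nu a^2\langle\varrho^{-3}\rangle+O(a^3).
\]
The expectation is found in the usual way from the radial operator
$-\partial_\varrho^2+(m^2-1/4)\varrho^{-2}-\varrho^{-1}$. The
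Feynman--Hellmann formula in the parameter $|m|$ gives
$2|m|\langle\varrho^{-2}\rangle=4(2|m|+2n+1)^{-3}$. The mean radial force
vanishes, that is,
$2(m^2-1/4)\langle\varrho^{-3}\rangle=\langle\varrho^{-2}\rangle$.
\end{proof}

Thus, for each $j\geq1$ and all sufficiently small $a$, the level
$-(2j-1)^{-2}$ of multiplicity $2j-1$ splits into exactly $j$ levels. They
decrease with increasing $|m|$, and only the degeneracy between $m$ and
$-m$ is left.

\end{document}
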